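\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{indentfirst}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\paragraph{Proof of the lemma.}}{\hfill$\square$\par\medskip}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On the independence numbers of distance graphs on $(-1,0,1)$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the graph $J_\pm(n,k,t)$ on the vectors from $\{-1,0,1\}^n$ with $k$ non-zero coordinates, in which adjacency means scalar product $t$. Its edges have length $\sqrt{2d}$, where $d=k-t$. Cherkashin, Kulikov and Raigorodskii found its independence number for $d=2$, $k=3$. For $d=2$ and every $k\ge4$, and also for every odd $d$ and all large $k$, we prove an upper bound which holds for all $n$, is asymptotically tight, and is attained for infinitely many $n$. For even $d\ge4$ we find the leading constant up to a factor tending to $1$ as $k$ grows. The three cases are governed by three different constructions.
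\end{abstract}

\section{Introduction}

A {\it distance graph} in $\R^n$ joins those points of a given set that lie at a prescribed distance. If such a graph $G=(V,E)$ is finite and has independence number $\alpha(G)$, then the chromatic number of the space satisfies $\chi(\R^n)\ge|V|/\alpha(G)$. For a long time the best lower bounds in high dimensions came from graphs on $(0,1)$- and $(-1,0,1)$-vectors. Davies \cite{Dav} has recently obtained much stronger bounds by other means, but the independence numbers of these graphs remain mostly unknown.

Let $V(n,k)$ be the set of vectors from $\{-1,0,1\}^n$ with exactly $k$ non-zero coordinates. The graph $J_\pm(n,k,t)$ on $V(n,k)$ joins the pairs with scalar product $t$, and $J(n,k,t)$ is its subgraph induced by the $(0,1)$-vectors. Throughout the paper
$$
d=k-t,\qquad M=2^t\binom nt\Big/\binom kt .
$$
Cherkashin, Kulikov and Raigorodskii \cite{CKR} proved that
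$$
\alpha(J_\pm(n,3,1))=\max\{6n-28,\ 4n-4c(n)\},
$$
where $c(n)=0,1,2,2$ for $n\equiv0,1,2,3\pmod4$. Later Frankl and Kupavskii \cite{FK} found the asymptotics for $t<0$, and Cherkashin and Kiselev \cite{CK} found the exact values for $t=0$ and for odd $t<0$ when $n$ is large. Lobatskii and Shubin \cite{LS} extended the method of \cite{CKR} to $k=4$ with both products $1$ and $2$ forbidden. For $k$ growing linearly in $n$, see \cite{AKKR}.

For positive $t$, it was observed in \cite{CK} that
$$
2\alpha(J(n,k,t))\le\alpha(J_\pm(n,k,t))\le2^k\alpha(J(n,k,t)),
$$
with equality on the right if $d=1$. Frankl \cite{Fr} proved that $\alpha(J(n,k,t))\le2^{-t}\binom{2d-1}dM$ if $d$ is prime and $k\le2t+1$. Thus, even for prime $d$, these estimates leave a gap of a factor $2^{k-1}$. Their upper ends are $12M$ for $d=2$ and $80M$ for $d=3$.

In this paper, we find the right constant. Put
$$
L_d=\begin{cases}
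6&\mbox{if }d=2,\\
2^{2d-1}&\mbox{if $d$ is odd},\\
\binom{2d-1}d&\mbox{if $d\ge4$ is even}.
\end{cases}
$$
Denote by $K_n^t$ the complete $t$-uniform hypergraph on $n$ points. A {\it Steiner system} $S(t,m,n)$ is a decomposition of $K_n^t$ into copies of $K_m^t$. Given $k$ disjoint pairs of points, let $X_k^t$ consist of all $t$-subsets of their union that contain none of the pairs.

\begin{theorem}\label{main}
Let $d\ge2$, $t\ge2$, $n\ge k=t+d$, and $\alpha=\alpha(J_\pm(n,k,t))$.
\begin{enumerate}
\item If $d=2$, then $\alpha\le L_2M$. Equality holds if and only if there is a Steiner system $S(k-2,k+1,n)$.
\item If $d$ is odd and $k\ge k_0(d)$, then $\alpha\le L_dM$. Equality holds if and only if $K_n^t$ decomposes into copies of $X_k^t$.
\item If $d\ge4$ is even, $\varepsilon>0$ and $k\ge k_0(d,\varepsilon)$, then $\alpha\le(L_d+\varepsilon)M$.
\end{enumerate}
For any fixed $k$ and $t$ we have $\alpha\ge(L_d-o(1))M$ as $n\to\infty$. In parts 1 and 2 equality holds for infinitely many $n$.
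\end{theorem}

For example, $\alpha(J_\pm(n,4,2))\le2n(n-1)$, and by Hanani's theorem \cite{Han} on the systems $S(2,5,n)$ equality holds exactly when $n\equiv1,5\pmod{20}$. For $k=3$, $t=1$ we have $6M=4n$. So the graph from \cite{CKR}, with its $6n-28$, is the only one with $d=2$ and $t>0$ for which the bound $6M$ fails.

Deducing such a bound from an inequality for shadows goes back to Frankl \cite{Fr}, and our use of sunflowers is inspired by the $\Delta$-system method (see \cite{FF}). We use no linear algebra modulo a prime, so $d$ may be composite. Section~\ref{pre} contains the constructions and a basic lemma. The upper bounds are proved in Section~\ref{large} for $d\ge3$ and in Section~\ref{two} for $d=2$.

Dividing the number of vertices by $L_dM$, we get the following corollary.

\begin{theorem}
Under the assumptions of part 1 or part 2 of Theorem~\ref{main},
$$
\chi(J_\pm(n,k,t))\ge\frac{2^d}{L_d}\binom{n-t}d .
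$$
\end{theorem}

For edges of length $2$ this is $(\frac13+o(1))n^2$, compared with $(\frac29+o(1))n^2$ in \cite{CKR}.

We do not estimate $k_0$, and the case of small $k$ and $d\ge3$ remains open. One might hope that part 2 holds in the whole range $k\le2t$. This is false, since $L_3=32$ and we show the following in Section~\ref{small}.

\begin{proposition}\label{prop}
We have $\alpha(J_\pm(n,6,3))\ge(35-o(1))M$.
\end{proposition}

\section{Preliminaries and lower bounds in Theorem~\ref{main}}\label{pre}

\subsection{Auxiliary definitions}

As in \cite{CKR}, a {\it place} is a coordinate position, the {\it base} of a vector is the set of places where it is non-zero, and a {\it signplace} is one of the vectors $\pm e_i$. We identify a $(-1,0,1)$-vector with the set of signplaces whose sum it is. This gives a meaning to $x\in v$, $T\subset v$ and the cardinality $|T|$. A signplace {\it lies in} a set of places if its place does. For $u,v\in V(n,k)$ put
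$$
D(u,v)=\tfrac12\|u-v\|^2=k-\ip uv\ge|u\setminus v|.
$$
Adjacency means that $D(u,v)=d$.

Let $A$ be an independent set. The {\it link} of a vector $T$ is $A(T)=\{v-T:\ T\subset v\in A\}$, and its {\it degree} is $\deg T=|A(T)|$. The {\it shadow} $\partial A$ consists of all $T\in V(n,t)$ of positive degree. The link of such a $T$ is a subset of $V(n,d)$ without orthogonal pairs; in particular, its bases pairwise intersect. The degrees in $\partial A$ sum to $\binom kd|A|$, and $|\partial A|\le2^t\binom nt$. Hence the bound $|A|\le LM$ follows from
\begin{equation}\label{shadow}
\binom kd|A|\le L\,|\partial A|,
\end{equation}
which says that the average degree is at most $L$.

Given $s$ disjoint pairs of places, the $4^s$ vectors consisting of one signplace from each pair form a {\it cube of rank $s$}. It splits into two {\it half-cubes}: two vectors are in the same half if their bases differ in an even number of pairs, that is, if their scalar product has the parity of $s$. A half-cube is invariant under changes of signs. For $s\ge3$ it determines its pairs, since two of its places are paired exactly when no base contains both.

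\subsection{Constructions of independent sets}\label{constr}

Adjacent vertices have at least $t$ common signplaces. Therefore a union of independent sets with disjoint shadows is independent.

Let $F$ be a $t$-uniform hypergraph, and let $g_i$ be the greatest common divisor of the degrees of the $i$-sets in $F$. Glock, K\"uhn, Lo and Osthus \cite{GKLO} proved that $K_n^t$ decomposes into copies of $F$ whenever $n$ is large and $g_i$ divides $\binom{n-i}{t-i}$ for $0\le i<t$. These conditions hold if $t!\,g_0\cdots g_{t-1}$ divides $n-t+1$. Now let $B$ be an independent set, and let $F$ consist of the $t$-subsets of its bases. Placing a copy of $B$ on each copy of $F$, we get
\begin{equation}\label{pack}
\alpha\ge\frac{|B|}{|F|}\binom nt
\end{equation}
for all large $n$ in an arithmetic progression. By monotonicity, the same holds for all $n$ with a factor $1-o(1)$.

For $d=2$, let $B$ consist of all vectors from $V(k+1,k)$ with an even number of minus signs; for $k=3$ this is the {\it quad} of \cite{CKR}. A scalar product in $B$ is congruent to $k$ modulo $4$ if the bases coincide, and to $k-1$ modulo $2$ otherwise. So $B$ is independent, $|B|=(k+1)2^{k-1}$, $F=K_{k+1}^t$, and \eqref{pack} gives $6M$.

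For odd $d$, let $B$ be a half-cube of rank $k$. It is independent by parity (other parity constructions appear in \cite{CK}). Here $|B|=2^{2k-1}$, $F=X_k^t$, $|F|=2^t\binom kt$, and \eqref{pack} gives $2^{2d-1}M$.

For even $d\ge4$, note that the $k$-subsets of a vector $K\in V(n,k+d-1)$ have scalar products greater than $t$. The shadows of these independent sets form a regular uniform hypergraph on $V(n,t)$, with degrees of order $n^{2d-1}$ and codegrees $O(n^{2d-2})$. By Pippenger's theorem \cite{PS}, a regular hypergraph of fixed uniformity whose codegrees are $o(\mbox{degree})$ has a matching covering almost all vertices. In the corresponding union almost every $T\in V(n,t)$ has degree $\binom{2d-1}d$, so the union has $(L_d-o(1))M$ vertices.

This proves all the lower bounds in Theorem~\ref{main}.

\subsection{Basic lemma}

Fix $d$ and a sequence of non-empty independent sets $A_k$ in $J_\pm(n_k,k,k-d)$, where $k$ runs through an infinite set. A {\it configuration of rank $s$} is a non-empty set $\C\subset V(m,s)$ whose bases cover all $m$ places. A {\it copy} of $\C$ in $A_k$ is a pair $(T,\varphi)$, where $T\in V(n_k,k-s)$, the linear map $\varphi$ sends $e_1,\dots,e_m$ to signplaces at distinct places outside the base of $T$, and $T+\varphi v\in A_k$ for all $v\in\C$. A family of copies is {\it separated} if, for every $v\in\C$, each of its copies is determined by $T$ and $\varphi v$.

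\begin{definition}
A configuration of rank $s$ is \textbf{frequent} if, for some $\eta>0$ and infinitely many $k$, it has a separated family of at least $\eta k^s|A_k|$ copies in $A_k$.
\end{definition}

Let $x\in u\in\C$, and let $P$ be a set of places meeting the base of $u$ exactly in the place of $x$. Let $\sigma$ map $P$ bijectively onto a set of new places. The configuration of rank $s+1$ formed by the vectors
$$
v+\sigma x\quad\mbox{and}\quad v+\sigma x-p+\sigma p,\qquad\mbox{where }v\in\C,\ \ p=(v-u)|_P,
$$
is called a {\it doubling of $\C$ at $(u,x)$}.

\begin{lemma}\label{double}
If $\C$ is frequent and $x\in u\in\C$, then some doubling of $\C$ at $(u,x)$ is frequent.
\end{lemma}

\begin{proof}
The implied constants below do not depend on $k$. Give each of the $n_k$ places a random label $(i,\pm)$, $1\le i\le m$. Keep only those copies in the separated family for which $\varphi e_i=\pm e_j$ implies that $j$ has the label $(i,\pm)$. For some labelling, $\Omega(k^s|A_k|)$ copies remain. Group them by the pair $(T+\varphi u,\,T+\varphi x)$. There are at most $k^{s-1}|A_k|$ groups. By convexity, there are $\Omega(k^{s+1}|A_k|)$ ordered pairs of distinct copies $(T,\varphi)$, $(T',\varphi')$ from the same group.

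Consider such a pair. We have $T\ne T'$, since the family is separated. Thus $T=T_0+\varphi'x$ and $T'=T_0+\varphi x$, where $T_0=T\cap T'$, and also $\varphi(u-x)=\varphi'(u-x)$. Let $P=\{i:\varphi e_i\ne\varphi'e_i\}$. Because of the labels, $P$ meets the base of $u$ exactly in the place of $x$, and the places of $\varphi'e_i$, $i\in P$, are not used by $\varphi$. Extend $\varphi$ to $\psi$ by putting $\psi\sigma e_i=\varphi'e_i$ for $i\in P$. Then
$$
\psi(v+\sigma x)=\varphi v+\varphi'x,\qquad\psi(v+\sigma x-p+\sigma p)=\varphi'v+\varphi x.
$$
So $(T_0,\psi)$ is a copy of the doubling, and it determines the pair. By the pigeonhole principle, we may assume that $P$ is the same for all pairs and for infinitely many $k$.

Suppose that $T_0$ and $\varphi v+\varphi'x$ are known for some $v$. There are at most $s+1$ choices for $\varphi'x$. Each choice determines $T$ and $\varphi v$, hence the first copy, hence $T'$ and $\varphi'u$, hence the second copy. The case of $\varphi'v+\varphi x$ is symmetric. So a greedy choice gives a separated family containing a constant proportion of the new copies.
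\end{proof}

\section{Proof of Theorem~\ref{main} in the case $d\ge3$}\label{large}

\subsection{Starting the proof}

Put $L=L_d$. Sections 3.1--3.4 are devoted to the following statement.

\begin{lemma}\label{freq}
A frequent configuration $\C$ of rank $d$ has at most $L$ members. For odd $d$, equality is possible only if $\C$ is a half-cube.
\end{lemma}

Apply Lemma~\ref{double} to $\C$ repeatedly, each time identifying $v$ with $v+\sigma x$. Arrange the steps so that every pair $(u,x)$ that ever appears is treated infinitely often. In the limit we get a set $U\supset\C$ of infinite $(-1,0,1)$-vectors. Any two of them differ in finitely many places, so $D(u,v)=\frac12\|u-v\|^2$ is defined. It is never equal to $d$, since every finite stage has a copy in an independent set.

\begin{lemma}\label{copy}
Let $x\in u\in U$, and let $B\subset U$ be finite. There are a finite set $P$, meeting the base of $u$ exactly in the place of $x$, and injections $\sigma_1,\sigma_2,\dots$ of $P$ into the set of places with the following properties. The sets $P,\sigma_1P,\sigma_2P,\dots$ are disjoint, every $v\in B$ coincides with $\sigma_jx$ on $\sigma_jP$, and
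$$
v-p+\sigma_jp\in U,\qquad\mbox{where }p=(v-u)|_P.
$$
\end{lemma}

\begin{proof}
Let $W$ consist of the place of $x$ and the places where some member of $B$ differs from $u$. Infinitely many doublings at $(u,x)$ are made after all members of $B$ have appeared. Infinitely many of them use sets with the same intersection $P$ with $W$, and these give the required maps.
\end{proof}

\subsection{Pencils}

\begin{definition}
A \textbf{pencil} of type $(a,e)\ne(0,0)$, where $a\in\{0,1,2\}$, is an infinite sequence $v_j=c+p_j\in U$, $j\ge0$, with $p_j=Y_j-ax_j$. Here $c$ is a $(-1,0,1)$-vector, $x_j\in c$, each $Y_j$ consists of $e$ signplaces outside the base of $c$, and the $p_j$ have disjoint bases.
\end{definition}

In Lemma~\ref{copy}, every $v\in B$ with $p\ne0$ is the member $v_0$ of a pencil with $x_0=x$ and $a=1-\ip vx$. The set $Y_0$ consists of the signplaces of $v$ in $P$ other than $\pm x$.

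Fix a pencil. For $z\in U$ and all large $j$ the number $D(z,v_j)$ equals
$$
\delta(z)=\tfrac12\left(\|z-c\|^2+a^2+e\right).
$$
Thus $\delta(z)\ne d$. Note that $\delta(v_j)=a^2+e$.

Take $y\in v_i$ and apply Lemma~\ref{copy} at $(v_i,y)$ to a set containing $z$. We get $z'=z-q+\sigma_jq\in U$, where $q=(z-v_i)|_P$ and $j$ is large. We call this a {\it push at $(v_i,y)$}. We have
\begin{equation}\label{push}
\delta(z')-\delta(z)=\|q\|^2-\ip q{z-c}=-\ip q{p_i}.
\end{equation}
If $z$ coincides with $c$ on the base of $p_i$, the increment is $\|p_i|_P\|^2$. Recall that $P$ meets the base of $v_i$ in one place only. So for $y\in Y_i$ the increment is $2$ if $a=1$ and $x_i$ lies in $P$, and it is $1$ otherwise. For $a=2$ and $y=-x_i$ it is $4$.

\begin{lemma}\label{pencil}
Suppose that $\delta(z)\le d$.
\begin{enumerate}
\item[(a)] If $e\ge1$, then $a=1$ and $d-\delta(z)$ is odd.
\item[(b)] If $e\ge2$, then $\delta(z)=d-1$.
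\item[(c)] If $a=2$, then $d-\delta(z)$ is not divisible by $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta$ be the set of values of $\delta$ not exceeding $d$, and take a finite set $B\ni z$ realizing all of them. Choose $i$ so large that all members of $B$ coincide with $c$ on the base of $p_i$. A push of $B$ at $(v_i,y)$ increases all these values by the same number $s$. So $m\in\Delta$ and $m+s\le d$ imply $m+s\in\Delta$. As $d\notin\Delta$, the number $s$ does not divide $d-\delta(z)$. Taking $y\in Y_i$ gives (a), and taking $y=-x_i$ gives (c).

For (b), take distinct $y,\tilde y\in Y_i$. The push at $(v_i,y)$ has $s=2$, so $x_i$ lies in $P$. Hence $z'$ agrees with $v_i$ at the place of $x_i$, and it is still zero at the place of $\tilde y$. By \eqref{push}, a push of $z'$ at $(v_i,\tilde y)$ adds exactly $1$. Thus $\delta(z)+3$ is a value of $\delta$. By (a) it exceeds $d$, and therefore $\delta(z)=d-1$.
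\end{proof}

Part (a) excludes pencils of type $(0,e)$ with $e\le d$. This gives a useful addition to Lemma~\ref{copy}:
\begin{equation}\label{fixed}
\mbox{if $x\in w\in B$ and $D(u,w)\le d$, then $w|_P=x$.}
\end{equation}

Call $(x,Y)$ an {\it exchange at $v$} if $|Y|\le d-1$ and some pencil with $a=1$ has $v_0=v$, $x_0=x$, $Y_0=Y$. If $Y$ is empty, call $x$ a {\it hole} of $v$.

\begin{lemma}\label{exch}
Let $(x,Y)$ and $(\tilde x,\tilde Y)$ be exchanges at $v$, and let $Y\ne\emptyset$. Then either $|Y|=d-2$, or $|Y|=1$ and $d$ is odd. If $\tilde x=\pm x$, then $\tilde Y=Y$; otherwise $\tilde Y\not\subseteq Y$. In particular, $v$ has no holes.
\end{lemma}

\begin{proof}
Let $\delta$ refer to the pencil of $(x,Y)$. Since $\delta(v_1)=|Y|+1\le d$, Lemma~\ref{pencil} gives the first claim. It also shows that $|Y|+2$ is not a value of $\delta$. A member $z$ of the second pencil with a large index satisfies
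$$
\delta(z)=|Y\cup\tilde Y|+2-\ip x{\tilde x},
$$
which settles the case $\tilde x\ne\pm x$.

Let $\tilde x=\pm x$, and suppose that $y\in Y\setminus\tilde Y$. Push $\{z,v_1\}$ at $(v,y)$. The vector $z$ contains $y$ and $\tilde x$, and $D(v,z)=|\tilde Y|+1\le d$. By \eqref{fixed}, $x$ does not lie in $P$. So the push of $v_1$ has $\delta=|Y|+2$, a contradiction. Hence $Y\subseteq\tilde Y$, and by symmetry $Y=\tilde Y$.
\end{proof}

\begin{lemma}\label{holes}
Suppose that $v$ has holes $r_1,\dots,r_g$ at distinct places. Then $g\le d-1$, and for $0\le m\le g$ the set $U$ contains a vector
$$
z_m=v+r_1+\dots+r_m-b_1-\dots-b_m,
$$
where the distinct $b_i\in v$ can be chosen outside any given finite set.
\end{lemma}

\begin{proof}
Start with $z_0=v$. Suppose that $m<g$, $m\le d-1$, and $z_m$ is constructed and has a hole. Take $w=v+r_{m+1}-b\in U$ with $b\in v$ different from all $b_i$. Then $D(w,z_m)=m+1$, so $m+1\le d-1$. Lemma~\ref{copy} at $(w,r_{m+1})$ gives an exchange $(r_{m+1},Y)$ at $z_m$, and $Y=\emptyset$ by Lemma~\ref{exch}. A member of this pencil with a large index serves as $z_{m+1}$. It has the hole $b_{m+1}$.
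\end{proof}

We return to $\C$; from now on, the bases of its members are again regarded as $d$-element sets. Let $u,v\in\C$, and let $x\in u$ lie outside the base of $v$. Lemma~\ref{copy} at $(u,x)$ gives an exchange $(x,Y)$ at $v$, where $Y\subset v$ avoids the base of $u$. Here $|Y|\le d-1$ because the two bases intersect. Fix one such exchange for each triple $(u,v,x)$. There are two possibilities.

\begin{enumerate}
\item Some of these sets $Y$ is non-empty.
\item All of them are empty.
\end{enumerate}

\subsection{The first case --- ``half-cube''}

Fix $v\in\C$ having an exchange with $Y\ne\emptyset$. Call the places of $\C$ outside the base of $v$ {\it outer}. By Lemma~\ref{exch}, each outer place $x$ determines a non-empty subset $Y(x)$ of the base of $v$. These sets have size $1$ or $d-2$, and the sets of distinct places are incomparable by inclusion. A base containing $x$ avoids $Y(x)$.

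Suppose that all $Y(x)$ are singletons, so that $d$ is odd. Pair each outer place $x$ with $Y(x)$, and pair the remaining places of $v$ with auxiliary places. Every base contains at most one place from each of these $d$ pairs. Hence $\C$ lies in a cube of rank $d$. Applying $(\xi,\zeta)\mapsto(\xi+\zeta,\xi-\zeta)$ to each pair turns this cube into $\{\pm1\}^{2d}$, and turns orthogonality into Hamming distance $d$. As $d$ is odd, the orthogonality graph is regular, connected and bipartite, and its parts are the half-cubes. The largest independent sets of such a graph are exactly its parts, as required.

Now suppose that some $Y(x)$ has size $d-2\ge2$; call such sets {\it big}. A base with $i$ outer places misses an $i$-element subset $I$ of the base of $v$, where $i\le d-1$. Its outer places give $i$ incomparable subsets of $I$. Assume that one of these is big. It cannot equal $I$, so $i=d-1\ge3$. Only one singleton in $I$ is incomparable with it, so there is a second big set. The two cover $I$, which leaves no room for singletons. Thus we have exactly the $(d-2)$-subsets of $I$, and the base is determined by $I$. There are at most $d$ such bases.

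Since big sets cover at least $d-1$ places of $v$, at most one $Y(x)$ is a singleton, and none is for even $d$. Counting the base of $v$, we get at most $d+2$ bases for odd $d$ and at most $d+1$ for even $d$. It remains to note that
\begin{equation}\label{num}
(d+2)2^d<L\ \mbox{ for odd }d\ge5,\qquad(d+1)2^d<L\ \mbox{ for even }d\ge6.
\end{equation}
For $d=4$, two vectors on one base with the same parity of the number of minus signs are opposite or orthogonal. So each base carries at most $4$ vectors, and $|\C|\le20<35$.

\subsection{The second case --- ``holes''}

Here, for all $u,v\in\C$, every signplace of $u$ outside the base of $v$ is a hole of $v$. By Lemma~\ref{holes}, $\C$ uses $d+g$ places with $g\le d-1$. If no place is used with both signs, then $|\C|\le\binom{2d-1}d$. This equals $L$ for even $d$ and is less than $L$ for odd $d$.

Otherwise, take $u,v\in\C$ with $x\in u$ and $-x\in v$. For every $y\in v$ outside the base of $u$, choose a vector $u+y-b\in U$ with $b\ne x$. Apply Lemma~\ref{copy} at $(u,x)$ to these vectors and $v$. By \eqref{fixed}, no such $y$ lies in $P$. So $v$ belongs to a pencil of type $(2,0)$ with $c=v+2x$. The vectors from Lemma~\ref{holes} have $\delta(z_m)=m+4$ for $0\le m\le g$.

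If $d\ge4$, then by Lemma~\ref{pencil}(c) the number $g$ is less than the remainder of $d$ modulo $4$. Thus $d\ne4$, and either $\C$ has at most $d+1$ bases and \eqref{num} applies, or $g=2$ and $d\ge7$ is odd. In the latter case $|\C|\le\binom{d+2}22^d<L$.

If $d=3$, then $\C$ embeds in $V(5,3)$. The orthogonality graph on these $80$ vectors is vertex-transitive and contains the clique
$$
(0,1,1,1,0),\quad(1,0,1,-1,0),\quad(1,-1,0,1,0),\quad(1,1,-1,0,0).
$$
So $|\C|\le20<32$. Lemma~\ref{freq} is proved.

\subsection{Finishing the proof for even $d$}

Call a configuration of rank $d$ {\it excessive} if it has $L+1$ members, or if $d$ is odd and it has $L$ members but is not a half-cube. There are finitely many of them. By Lemma~\ref{freq} none is frequent, whatever the sequence $A_k$ is. Call $T\in\partial A$ {\it heavy} if its link contains an excessive configuration. At least half of such a link can be cut into disjoint excessive configurations. Taking the most common one, we get the following for some $\gamma=\gamma(d)>0$.

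\begin{itemize}
\item[$(*)$] Any set of heavy vectors $T$ of total degree $m$ carries at least $\gamma m$ copies $(T,\varphi)$ of one excessive configuration, and copies with the same $T$ have no common vertices. In particular, this family is separated.
\end{itemize}

Let $d$ be even, and suppose that $\binom kd|A|>(L+\varepsilon)|\partial A|$. Then the heavy vectors have total degree at least $\frac\varepsilon{L+\varepsilon}\binom kd|A|$. If this happened for infinitely many $k$, then by $(*)$ some excessive configuration would be frequent. Part 3 of Theorem~\ref{main} follows.

\subsection{Finishing the proof for odd $d$}

Here we have to remove the $\varepsilon$. Let $k$ be large. Call $T\in\partial A$ {\it perfect} if its link is a half-cube. An imperfect $T\in\partial A$ is either heavy or has degree less than $L$. Let $N$ and $H$ be the total degrees of the imperfect and of the heavy vectors. We will show that
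\begin{equation}\label{rel}
H\le2\eta N\qquad\mbox{for every $\eta>0$ and all $k\ge k_0(d,\eta)$.}
\end{equation}
This is enough, since
$$
\binom kd|A|-L|\partial A|=\sum_{T\in\partial A}(\deg T-L)\le H-\frac{N-H}L .
$$
For small $\eta$ the right-hand side is negative unless $N=0$. So \eqref{shadow} holds, with equality only if all $T\in\partial A$ are perfect.

Call $S\in V(n,t+1)$ {\it smooth} if it is contained in a member of $A$ and at least half of its $t$-subsets are perfect. We estimate separately the heavy vectors contained and not contained in a smooth one.

\paragraph{Heavy vectors contained in no smooth vector.}
Suppose that, for infinitely many $k$, their total degree exceeds $\eta N$. By $(*)$ they carry more than $\gamma\eta N$ copies of an excessive configuration, which we may take to be the same for all these $k$. Let $N_u$ be the number of imperfect $T\subset u$, so that $N=\sum_{u\in A}N_u$. As long as some vertex $u$ occurs in at least one but in fewer than $\gamma\eta N_u/2$ copies, delete these copies. Some copies survive; let $A'$ be the set of their vertices.

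Take $u\in A'$. The surviving copies through $u$ give distinct $d$-sets $u-T$. Write their number as $\binom yd$ with real $y\ge d$. By the Kruskal--Katona theorem in the form of Lov\'asz \cite[Problem 13.31]{Lov}, they contain at least $\binom y{d-1}$ subsets $R$ of size $d-1$. None of the vectors $u-R$ is smooth. Hence
$$
\frac2{\gamma\eta}\binom yd\ge N_u\ge\frac{t+1}{2d}\binom y{d-1},
$$
and $y\ge\gamma\eta(t+1)/4$. So there are $\Omega(k^d|A'|)$ surviving copies. The configuration is therefore frequent for the sequence of the sets $A'$, which contradicts Lemma~\ref{freq}.

\medskip

For the remaining heavy vectors we need to know how a smooth vector restricts the vertices near it.

\begin{lemma}\label{smooth}
Let $S$ be smooth. There is a cube of rank $d-1$, with halves $E=A(S)$ and $O$, such that the restriction $\bar z$ of any $z\in A$ to its places satisfies the following. If $\ip zS=t$, then $\bar z\in O$. If $\ip zS=t-1$, then $\bar z\in E\cup\{0\}$.
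\end{lemma}

\begin{proof}
If $b\in S$ and $S-b$ is perfect, then $A(S-b)=(E\pm b)\cup(O\pm b')$. Here $E=A(S)$ and $O$ are the halves of a cube, and $b'$ is a signplace outside this cube and the base of $S$. The $2d-2$ places of $E$ have a bounded number of pairings, so $\Omega(k)$ choices of $b$ give the same cube. Consider only these choices.

Since $d-1$ is even, every vector of the cube has product $0$ with some vector of its own half, and product $1$ with some vector of the other half. It follows that the places of the $b'$ are distinct. Indeed, otherwise $A$ would contain adjacent vertices $S-b_1+b'+\omega_1$ and $S-b_2+b'+\omega_2$ with orthogonal $\omega_1,\omega_2\in O$.

Let $\ip zS=t-\rho$, where $\rho\in\{0,1\}$. Then $|S\setminus z|\le2$ and $|z\setminus S|\le d+1$, so we can choose $b\in z$ with $b'$ outside the base of $z$. Comparing $z$ with the vertices containing $S-b$, we get
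$$
\ip\omega{\bar z}\notin\{\rho,\rho+2\}\ \mbox{ for }\omega\in E,\qquad\ip\omega{\bar z}\ne\rho+1\ \mbox{ for }\omega\in O.
$$
If $\bar z$ belongs to the cube, this gives the claim. Otherwise $\bar z$ has zero or two signplaces in some pair. Then $E$ and $O$ give the same set of products with $\bar z$. This set contains $m,m-2,\dots,-m$, where $m$ is the number of pairs met by $\bar z$. Hence $m<\rho$, that is, $\rho=1$ and $\bar z=0$.
\end{proof}

\paragraph{Heavy vectors contained in a smooth vector.}
For each such $T$ fix a smooth $T+x$ and its cube $E\cup O$. By Lemma~\ref{smooth}, every member of $A(T)$ outside $E\pm x$ is of one of two kinds.
\begin{itemize}
\item It contains $-x$ and avoids the places of the cube.
\item It equals $y+\omega$, where $\omega\in O$ and the signplace $y\ne\pm x$ lies outside the cube.
\end{itemize}
Call all members of the first kind {\it stray}. Call all members of the second kind stray if their signplaces $y$ occupy at least two places. The members that are not stray lie in one half-cube. As $T$ is heavy, there are at least $\max\{1,\deg T-L\}\ge\deg T/(L+1)$ stray members.

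In every stray member $w$ mark a signplace $y$: any one except $-x$ for the first kind, and the one indicated above for the second kind. We claim that $T+y$ is not smooth. Otherwise $A(T+y)$ is a half-cube. If some member $w'$ of the first kind contains $y$, then changing a sign gives $w'+2x\in A(T)$. This vector contains $x$ but is not in $x+E$, which is impossible. So $w$ is of the second kind and $A(T+y)\subseteq O$, whence $A(T+y)=O$. But then a stray member $\tilde y+\tilde\omega$ with $\tilde y\ne\pm y$ is orthogonal to a vector from $y+O$. The claim is proved.

Group the stray members of all these links by the pair $(v,S)=(T+w,T+y)$. Since $S$ is not smooth, it has at least $(t+1)/2$ imperfect $t$-subsets. So there are at most $2dN/(t+1)$ groups. Let us show that each group has fewer than $18d$ members.

The members of a group are $y_j+w_0\in A(T_j)$, where $w_0=v-S$, $T_j=S-y_j$, and the $y_j$ are distinct. Let $x_j,E_j,O_j$ be the objects fixed for $T_j$, and put $S_j=T_j+x_j$. Both $x_j$ and the $j$th cube avoid the base of $S$.

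If $x_i=x_j$ and $i\ne j$, then all vertices from $S_j+E_j$ have product $t$ with $S_i$. By Lemma~\ref{smooth}, $E_j=O_i$. Three indices with $x_i=x_j=x_l$ would give $E_j=O_i=E_l=O_j$, which is absurd. So every signplace occurs at most twice among the $x_j$. For the first kind we have $-x_j\in w_0$, so there are at most $2(d-1)$ such indices.

For an index $j$ of the second kind, $w_0\in O_j$. Choose $\tilde y_j+\tilde\omega_j\in A(T_j)$ with $\tilde\omega_j\in O_j$ and $\tilde y_j\ne\pm y_j$. Let $W_j$ consist of the $2d$ places of $x_j$, $\tilde y_j$ and the $j$th cube. It avoids the base of $S$, and $x_i$ lies in it for at most $8d$ indices $i$. If there are more than $16d+1$ indices of the second kind, then for two of them $x_i$ lies outside $W_j$ and $x_j$ lies outside $W_i$. The vertices $S_j+\omega$, $\omega\in E_j$, then have product $t-1$ with $S_i$. Each such $\omega$ has an odd product with $w_0$, so it meets the $i$th cube. Lemma~\ref{smooth} gives $\omega\in E_i$, and thus $E_j=E_i$. Now $T_j+\tilde y_j+\tilde\omega_j$ also has product $t-1$ with $S_i$, but its restriction to the $i$th cube is $\tilde\omega_j\notin E_i\cup\{0\}$. This is a contradiction.

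Therefore the heavy vectors under consideration have total degree at most $36d^2(L+1)N/(t+1)\le\eta N$. This proves \eqref{rel}, and hence $\alpha\le LM$.

\paragraph{The case of equality.}
If $|A|=LM$, then every $T\in V(n,t)$ is perfect. Take $u\in A$ and distinct $a,b\in u$. The link of $u-a-b$ uses a two-element set $f(a,b)$ of places outside the base of $u$. The sets $f(a,b)$ and $f(a,c)$, $b\ne c$, have exactly one common place: it is the place paired with $a$ in any half-cube $A(T)$ with $T\subset u-a-b-c$. At least four two-element sets with this property have a common element $a'$. So $a$ is paired with $a'$ in all links $A(T)$ with $T\subset u-a$, and the places $a'$ are distinct.

Let $Q(u)$ be the half-cube of rank $k$ on these pairs that contains $u$. For every $t$-subset $T\subset u$, the links of $T$ in $A$ and in $Q(u)$ coincide. If $v\in Q(u)$ differs from $u$ in at most two pairs, then, as $d\ge3$, each of the $k$ pairs occurs in the link of some $T\subset u\cap v$. Hence $v\in A$ and $Q(v)=Q(u)$. Such steps connect $Q(u)$, so $A$ is a union of half-cubes of rank $k$ with disjoint shadows. These shadows are invariant under changes of signs and cover $V(n,t)$. They give a decomposition of $K_n^t$ into copies of $X_k^t$. Part 2 of Theorem~\ref{main} is proved.

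\section{Proof of Theorem~\ref{main} in the case $d=2$}\label{two}

Let $k\ge4$ and $T\in\partial A$. The bases in $A(T)$ are pairwise intersecting two-element sets, and two vectors with the same base are opposite. Call a member of the link {\it isolated} if its products with all other members are negative. We distribute a weight of at most $1$ among the vertices containing $T$.

\begin{itemize}
\item The bases have a common place. Fix one such place and split the link into two classes by the sign there. Each member of a class of size $m$ gets $1/(2m)$.

\item The bases are the three sides of a triangle. Isolated members get $1/3$, and the others get $1/6$. The link has at most $6$ members, so only the case of an isolated member $w$ needs checking. Then the link contains at most one vector on each of the other two sides, and possibly $-w$. If it has $4$ members, then only $w$ is isolated and the total is $5/6$. Otherwise it has at most $3$ members.
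\end{itemize}

In both cases an isolated member gets at least $1/3$. To prove \eqref{shadow} with $L=6$, we show that every $u\in A$ receives at least $\frac16\binom k2$ in total.

Suppose that $\deg(u-x)\le2$ for all $x\in u$. Then $u$ gets at least $1/4$ from each link of the first type and at least $1/6$ from each link of the second type, which is enough.

Otherwise $A$ contains three vertices $u=C+x$, $C+y$, $C+y'$; this is a version of the {\it snake} from \cite{CKR}. The places of $x,y,y'$ are distinct, since $A$ is independent. Take $T$ with $x\in T\subset u$. If $u-T$ is not isolated in $A(T)$, then $A$ contains a vertex $v=u-a+b$ with $a\in C$ and $b$ outside the base of $u$. One of $y,y'$, say $y$, is orthogonal to $b$, and then $\ip v{C+y}=k-2$. This is impossible. So $u$ gets at least $1/3$ from each of these $\binom{k-1}2$ links, and a positive weight from the others. Its total exceeds
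$$
\frac13\binom{k-1}2\ge\frac16\binom k2 .
$$
Thus $|A|\le6M$.

If $|A|=6M$, then every $T\in V(n,t)$ distributes weight exactly $1$, and all weights equal $1/6$. So every link consists of $6$ vectors on a triangle. For $x\in u\in A$ there is then exactly one other vertex containing $u-x$. Its new place is the third vertex of the triangle of $u-x-y$, for every $y\in u-x$. Consequently, this third vertex is the same place $z$ for all pairs $x,y\in u$.

Let the {\it block} of $u$ be its base together with $z$. For $T\subset u$ the block is the union of the base of $T$ and its triangle, so vertices containing a common $T$ have the same block. Changing two signs in $u$, or replacing any of its signplaces by a suitable signplace at $z$, therefore gives a vertex of $A$ with the same block. Hence every $T\in V(n,t)$ whose base lies in a block is contained in a vertex with this block. So every $t$-set of places lies in exactly one block, and the blocks form a Steiner system $S(k-2,k+1,n)$.

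The proof of Theorem~\ref{main} is complete.

\section{Proof of Proposition~\ref{prop}}\label{small}

Identify $8$ places with the points of $\mathbb F_2^3$, and take $m$ disjoint pairs of further places. Let $B$ consist of all vectors whose base is the union of one of the $14$ affine planes and one of the pairs. Any two such bases have an even intersection, so the scalar product $3$ does not occur. We have $|B|=2^6\cdot14m$, and the bases contain $56+28\cdot2m+8m=64m+56$ triples. By \eqref{pack},
$$
\alpha(J_\pm(n,6,3))\ge(1-o(1))\,\frac{896m}{64m+56}\binom n3 .
$$
The fraction tends to $14$ as $m$ grows, and $14\binom n3=35M$. Proposition~\ref{prop} follows.

\end{document}
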